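\documentclass[10pt]{amsart}
\usepackage[paper=a4paper,text={138mm,203mm},centering]{geometry}
\usepackage{amssymb}
\usepackage[bookmarks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Wh{\operatorname{Wh}}
\def\Spinc{\mathrm{Spin}^c}
\def\eps{\varepsilon}

\begin{document}

\title[Cabled Bing doubles and unknotted components]
{Cabled Bing doubles and concordance to links with unknotted components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of a theorem of Cha and Ruberman: a
  topologically slice link with smoothly slice components need not be
  smoothly concordant to a link whose components are unknotted.  The
  proof includes their generalizations to finite sets of Alexander
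  polynomials.  The examples are cabled Bing doubles, and no knot Floer
  complex has to be computed.  Besides general properties of correction
  terms, we use only that a certain genus two knot has positive
  $\tau$-invariant.
\end{abstract}

\maketitle

\section{Introduction}

Can a concordance of one component of a link always be matched by a
concordance of the whole link?  In particular, if each component is
slice, can a link concordance unknot them all?  Cochran \cite{Co} and
Cochran--Orr \cite{CO} showed that it cannot, even topologically.  Cha
and Ruberman proved that the smooth question still has a negative
answer when there is no topological obstruction at all:

\begin{theorem}[{\cite[Theorem 1.2]{CR}}]
  \label{theorem:main}
  Some topologically slice link has smoothly slice components, and yet
  its smooth concordance class contains no link whose components are
  unknotted, or even have Alexander polynomial one.
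\end{theorem}

This is the case of the next theorem in which $D=\{1\}$ and $J_0$ is
the unknot.

\begin{theorem}[{\cite[Theorem 3.5]{CR}}]
  \label{theorem:smooth}
  Let $D$ be a finite set of Alexander polynomials of knots, and let
  $J_0$ be a knot with $\Delta_{J_0}\in D$.  Then some link
  $L=K_1\cup K_2$ has these three properties:
  \begin{enumerate}
  \item There is a topological concordance from $L$ to the split link
    formed by $J_0$ and an unknot.
  \item There is a smooth concordance from $K_1$ to $J_0$.
  \item Every link $K_1'\cup K_2'$ smoothly concordant to $L$ has
    $\Delta_{K_1'}\notin D$.
  \end{enumerate}
\end{theorem}

It has the following topological counterpart.

\begin{theorem}[{\cite[Theorem 1.3]{CR}}]
  \label{theorem:top}
  Given $D$ and $J_0$ as above, there is a link $L=K_1\cup K_2$ such
  that $K_1$ is smoothly concordant to $J_0$, while every link
  $K_1'\cup K_2'$ topologically concordant to $L$ has
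  $\Delta_{K_1'}\notin D$.
\end{theorem}

In the topological category short arguments are already known.  Friedl
\cite{Fr} gave one for the result of Cochran and Cochran--Orr, and
Davis and Park \cite{DP} strengthened Theorem~\ref{theorem:top} using
Alexander modules.  Such arguments cannot apply to topologically slice
links, and the only proof of Theorems~\ref{theorem:main}
and~\ref{theorem:smooth} that we know in the literature is the original
one.  It uses Kirby calculus to pass from a covering knot to
$q^2$-surgery on the connected sum of the torus knot $T_{q-1,q}$ and
$(3q-1)/2$ Whitehead doubles of the trefoil.  It then quotes an
estimate for the correction terms of that manifold.  This estimate is
the main technical result of Hedden, Livingston and Ruberman
\cite[Section~6]{HLR}, and comes from an analysis of the full knot
Floer complex of the connected sum.

In this paper we choose different links, for which that analysis is
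unnecessary.  They are obtained by cabling one component of a Bing
double.  Blowing down the other component and taking the double
branched cover gives $q$-surgery on a fixed knot of genus two, summed
with the oppositely oriented $q$-surgery on the unknot.  The lens space
terms in the surgery formula for correction terms cancel.  What remains
is nonzero in one $\Spinc$ structure because $\tau>0$, and zero in
another because the genus is small.  This proves
Theorem~\ref{theorem:smooth}.

Several ideas are borrowed.  The plan of combining a double branched
cover, a surgery, and a prime $q$ avoided by $D$ is that of \cite{CR}.
Comparing two $\Spinc$ structures in order to cancel an unknown summand
comes from \cite[Section~3]{HLR}.  Link concordances are converted into
knot concordances in \cite{Li90} and, by blowing down, in \cite{CKRS}.
Cables of Whitehead doubles minus torus knots are a familiar source of
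topologically slice knots (see e.g.\ \cite{Hom}), and related
obstructions to rational homology cobordisms of surgeries appear in
\cite{KL,ACP}.  The contribution here is the choice of links, and the
observation that $\tau$ and the genus then suffice.

Section~\ref{section:obstructions} contains the two obstructions,
Propositions~\ref{proposition:ratio} and~\ref{proposition:d}.
Section~\ref{section:examples} describes the links and proves the
theorems above.  In Section~\ref{section:cobordism} we recover the
application to rational homology cobordism given in \cite{CR}.

\section{Links with a component of given determinant}
\label{section:obstructions}

Links are ordered and oriented.  A smooth (resp.\ topological)
concordance is a union of disjoint smooth (resp.\ locally flat) annuli
in $S^3\times[0,1]$ joining corresponding components.  Locally flat
annuli have normal bundles \cite[Section~9.3]{FQ}, so pushoffs,
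surgeries and satellites can be formed in either category.  We treat
links of two components; adding split unknots gives examples with more.

We write $O$ for the unknot, $K^r$ for the reverse of $K$, $-K$ for its
reversed mirror image, $S^3_q(K)$ for $q$-surgery on $K$, and $\Z_q$
for $\Z/q\Z$.  If $K$ is a knot in an integral homology sphere,
$\Sigma(K)$ is its double branched cover, and
\[
  \det K=|H_1(\Sigma(K))|=|\Delta_K(-1)|
\]
is an odd integer.  We use two standard facts from Casson and Gordon
\cite{CG}.

\begin{enumerate}
\item[(C1)] If an annulus joins $K$ to $K'$ in an integral homology
  cobordism, then the double cover branched along it is a rational
  homology cobordism from $\Sigma(K)$ to $\Sigma(K')$.  (The usual
  proof needs only that the exterior of the annulus is a homology
  circle.)
\item[(C2)] If a 3-manifold $N$ bounds a rational homology ball $X$,
  then the kernel $H$ of $H_1(N)\to H_1(X)$ satisfies
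  $|H|^2=|H_1(N)|$, and the linking form vanishes on $H$.
\end{enumerate}

\subsection*{Obstructions from linking numbers: a ratio of determinants}

Let $L=K_1\cup K_2$ have linking number zero, and fix $\eps=\pm1$.
Denote by $K_L$ the knot $K_1$ regarded as a knot in the homology
sphere $S^3_\eps(K_2)$.  Part (2) below is essentially the concordance
invariance of the Kojima--Yamasaki $\eta$-function \cite{KY} at $t=-1$.

\begin{proposition}
  \label{proposition:ratio}
  Let $L=K_1\cup K_2$ and $L'=K_1'\cup K_2'$ have linking number zero.
  \begin{enumerate}
  \item If $L$ and $L'$ are smoothly concordant, then
    $\Sigma(K_L)\mathbin\#-\Sigma(K_{L'})$ bounds a smooth rational
    homology ball.
  \item If $L$ and $L'$ are topologically concordant, then
    \[
      \frac{\det K_L}{\det K_1}=\frac{\det K_{L'}}{\det K_1'}.
    \]
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $C_1\cup C_2$ be the concordance.  The $\eps$-framings of $K_2$
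  and $K_2'$ extend to a framing of $C_2$.

  (1) Surgery along $C_2$ with this framing turns $S^3\times[0,1]$ into
  an integral homology cobordism, in which $C_1$ joins $K_L$ to
  $K_{L'}$.  Apply (C1), and remove a neighborhood of an arc connecting
  the two ends.

  (2) Since the linking number is zero, $K_2$ lifts to two framed
  circles in $\Sigma(K_1)$, and surgery on them gives $\Sigma(K_L)$.
  Let $E$ be their exterior and $\Lambda$ their $\Q$-valued linking
  matrix.  The two meridians are a basis of $H_1(E;\Q)$, and $\Lambda$
  expresses the two framing curves in this basis.  The quotient of
  $H_1(E)$ by the meridians is $H_1(\Sigma(K_1))$, and its quotient by
  the framing curves is $H_1(\Sigma(K_L))$.  Hence
  $\det K_L/\det K_1=|\det\Lambda|$.

  The double cover of $S^3\times[0,1]$ branched along $C_1$ is a
  rational homology cobordism by (C1).  In it, $C_2$ and its pushoff
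  lift to four disjoint annuli.  Linking numbers at the two ends
  therefore agree, so $L$ and $L'$ have the same matrix $\Lambda$.
\end{proof}

\subsection*{Obstructions from correction terms}

If $H_1(Y)$ has odd order, $Y$ has exactly one self-conjugate $\Spinc$
structure.  Taking it as origin and using Poincar\'e duality, we label
$\Spinc$ structures by elements $x\in H_1(Y)$, and write $d(Y,x)$ for
the correction term.  We identify $H_1(S^3_q(K))$ with $\Z_q$ by sending
the meridian to~$1$.  The following general properties are all that we
need.

\begin{enumerate}
\item[(D1)] The correction term is additive under connected sum,
  changes sign with the orientation, and satisfies $d(Y,-x)=d(Y,x)$.
  It vanishes on each $\Spinc$ structure that extends over a smooth
  rational homology ball bounded by $Y$ \cite{OSd}.
\item[(D2)] Each knot $K\subset S^3$ has integer invariants
  $V_i(K)\ge0$ such that, for odd $q>0$ and $0\le i\le (q-1)/2$,
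  \[
    d(S^3_q(K),i)=d(S^3_q(O),i)-2V_i(K)
  \]
  \cite[Proposition~1.6]{NW}.
\item[(D3)] If $i$ is at least the genus of $K$, then $V_i(K)=0$.  If
  $V_0(K)=0$, then $\tau(K)\le0$ \cite[Propositions~2.3 and~2.4]{HW}.
\end{enumerate}
Here $\tau$ is the Ozsv\'ath--Szab\'o concordance invariant
\cite{OStau}.  It is additive and is unchanged by reversal.

\begin{proposition}
  \label{proposition:d}
  Let $q$ be an odd prime, $K\subset S^3$ a knot of genus at most
  $(q-1)/2$, and $M$ a rational homology sphere with $|H_1(M)|$ prime
  to $2q$.  If
  \[
    N=S^3_q(K)\mathbin\#-S^3_q(O)\mathbin\#M
  \]
  bounds a smooth rational homology ball, then $\tau(K)\le0$.
\end{proposition}

\begin{proof}
  Let $H\subset H_1(N)=\Z_q\oplus\Z_q\oplus H_1(M)$ be the subgroup in
  (C2).  The $\Spinc$ structures that extend over the ball form a coset
  of $H$.  Conjugation is an involution of this coset, and has a fixed
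  point because $|H|$ is odd.  So the coset is $H$ itself, and
  $d(N,x)=0$ for all $x\in H$.

  Since $q$ divides $|H|$, there is an element of order $q$ in $H$.  It
  has the form $(a,b,0)$.  Its self-linking $\pm(a^2-b^2)/q$ is zero in
  $\Q/\Z$, so $b=\pm a\ne0$.  Taking multiples, we find that $H$
  contains $(i,\pm i,0)$ for every $i$, for one choice of the sign.  By
  (D1) and (D2),
  \[
    0=d(S^3_q(K),i)-d(S^3_q(O),i)+d(M,0)=-2V_i(K)+d(M,0)
  \]
  for $0\le i\le(q-1)/2$.  Thus $V_0(K)=V_{(q-1)/2}(K)$.  By (D3) the
  right side is zero, and so $\tau(K)\le0$.
\end{proof}

\section{Examples}
\label{section:examples}

Fix $D$ and $J_0$ as in the introduction.  The finitely many integers
$f(-1)$, $f\in D$, are nonzero, so we can choose a prime $q\ge5$
dividing none of them.  Thus
\begin{equation}
  \label{equation:q}
  q\nmid\det K \quad\text{whenever}\quad \Delta_K\in D,
\end{equation}
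and in particular $q\nmid\det J_0$.  In both families of examples the
linking number is zero, $K_2$ is unknotted, and $K_1$ has the knot type
\[
  T_{2,q}\mathbin\#-T_{2,q}\mathbin\#J_0.
\]
So $K_1$ is smoothly concordant to $J_0$, and $\det K_1=q^2\det J_0$.

\subsection{Topological examples}

\begin{proof}[Proof of Theorem~\ref{theorem:top}]
  Let $K_2$ be a crossing circle, of linking number zero, around one of
  the $q$ crossings of the summand $T_{2,q}$.  For a suitable $\eps$,
  surgery on $K_2$ changes this crossing, so that
  $K_L=T_{2,q-2}\mathbin\#-T_{2,q}\mathbin\#J_0$.  If
  $L'=K_1'\cup K_2'$ is topologically concordant to $L$, then
  Proposition~\ref{proposition:ratio}(2) gives
  $q\det K_{L'}=(q-2)\det K_1'$.  Hence $q$ divides $\det K_1'$, and
  $\Delta_{K_1'}\notin D$ by~\eqref{equation:q}.
\end{proof}

\subsection{Topologically slice smooth examples}

We first recall two classical constructions.  Let $\Wh(J)$ be the
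untwisted positive Whitehead double of a knot $J$, and let $A\cup B$ be
the untwisted Bing double of $J$.  The components $A$ and $B$ are
unknotted and have linking number zero, and they form the unlink when
$J=O$.  Inside the solid torus around $J$, the circle $B$ bounds a disk
which $A$ crosses twice, in opposite directions.  A full twist along
this disk hooks the two ends of $A$ together in a clasp.  (This is the
blow-down that turns the Borromean rings into the Whitehead link.)  We
now fix $\eps$ so that the clasp is positive.  Then
\begin{equation}
  \label{equation:blowdown}
  \text{$\eps$-surgery on $B$ turns $(S^3,A)$ into $(S^3,\Wh(J))$.}
\end{equation}

Next, let $K_{2,q}$ be the $(2,q)$-cable of a knot $K$.  Its double
branched cover is well known (cf.\ \cite{AK}); we include the argument.

\begin{proposition}
  \label{proposition:cable}
  $\Sigma(K_{2,q})\cong S^3_q(K\mathbin\#K^r)$ as oriented manifolds.
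\end{proposition}

\begin{proof}
  The cable has winding number two, so the exterior of $K$ lifts to two
  copies $E_1,E_2$, with meridians $\mu_j$ and longitudes $\lambda_j$.
  A meridian disk of the solid torus around $K$ lifts to an annulus,
  and a half twist of the two branch points lifts to a Dehn twist.  So
  this solid torus lifts to the mapping torus of $q$ Dehn twists of an
  annulus, which is $T^2\times[0,1]$.  It follows that
  $\Sigma(K_{2,q})=E_1\cup E_2$, glued so that $\mu_1=-\mu_2$ and
  $\lambda_1-\lambda_2+q\mu_1=0$.  (The sign of $q$ here does not
  depend on $K$, and is fixed by the case
  $\Sigma(T_{2,q})=S^3_q(O)$.)

  The exterior of $K\mathbin\#K^r$ consists of $E_1$ and $E_2$ joined
  along meridional annuli with $\mu_1=-\mu_2$, and its longitude is
  $\lambda_1-\lambda_2$.  The filling of slope $q$ identifies the two
  remaining annuli so as to kill $\lambda_1-\lambda_2+q\mu_1$.  This is
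  the same gluing.
\end{proof}

Define $L(q,J)=K_1\cup K_2$ from the Bing double $A\cup B$ of $J$ by
\[
  K_1=A_{2,q}\mathbin\#-T_{2,q}\mathbin\#J_0,\qquad K_2=B.
\]
The cable lies in a thin neighborhood of $A$, and the other two
summands are tied in a small ball.  Since $A$ is unknotted, $K_1$ has
the knot type specified at the start of this section.

\begin{proof}[Proof of Theorem~\ref{theorem:smooth}]
  Let $J=\Wh(T_{2,3})$ be the double of the right-handed trefoil, and
  put $W=\Wh(J)$.  The knot $J$ has Alexander polynomial one, so it is
  topologically slice by Freedman's theorem \cite[Theorem~11.7B]{FQ}.
  The knot $W$ has genus one.  Like every iterated untwisted positive
  double of $T_{2,3}$, it has $\tau=1$ \cite[Theorem~12]{Li04}.  We
  take $L=L(q,J)$.

  Property (2) was noted above.  For (1), observe that $L(q,J)$ is a
  satellite of $J$ whose two-component pattern does not depend on $J$.
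  Carrying the pattern along a topological concordance from $J$ to $O$
  gives a topological concordance from $L$ to $L(q,O)$.  The latter is
  the split union of $T_{2,q}\mathbin\#-T_{2,q}\mathbin\#J_0$ and an
  unknot, and (1) follows.

  For (3), suppose that $L$ is smoothly concordant to
  $L'=K_1'\cup K_2'$ and that $\Delta_{K_1'}\in D$.  Surgery on $B$
  preserves the zero framing of $A$, since their linking number is
  zero.  So \eqref{equation:blowdown} gives
  $K_L=W_{2,q}\mathbin\#-T_{2,q}\mathbin\#J_0$, and by
  Proposition~\ref{proposition:cable},
  \[
    \Sigma(K_L)=S^3_q(W\mathbin\#W^r)\mathbin\#-S^3_q(O)
    \mathbin\#\Sigma(J_0).
  \]
  In particular $\det K_L=q^2\det J_0=\det K_1$.  By
  Proposition~\ref{proposition:ratio}(2), $\det K_{L'}=\det K_1'$.
  Therefore the first homology of
  \[
    M=\Sigma(J_0)\mathbin\#-\Sigma(K_{L'})
  \]
  has order $\det J_0\cdot\det K_1'$, which is prime to $2q$
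  by~\eqref{equation:q}.  By Proposition~\ref{proposition:ratio}(1),
  the manifold
  $S^3_q(W\mathbin\#W^r)\mathbin\#-S^3_q(O)\mathbin\#M$ bounds a smooth
  rational homology ball.  But $W\mathbin\#W^r$ has genus
  $2\le(q-1)/2$ and $\tau(W\mathbin\#W^r)=2$.  This contradicts
  Proposition~\ref{proposition:d}.
\end{proof}

Taking $D=\{1\}$, $J_0=O$ and $q=5$ proves Theorem~\ref{theorem:main}.

\begin{remark}
  The proof shows that $q$ divides $\det K_1'$ for every link
  $K_1'\cup K_2'$ smoothly concordant to $L$.  So $D$ may be infinite,
  provided some prime $q\ge5$ divides none of the integers $f(-1)$,
  $f\in D$.
\end{remark}

\section{Rational homology cobordism and $\Z_q$-homology spheres}
\label{section:cobordism}

Cha and Ruberman also deduce a statement about 3-manifolds from the
computation in \cite{HLR}.  It follows directly from
Proposition~\ref{proposition:d}.

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{CR}}]
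  Let $q$ be an odd prime.  Some $\Z_2$-homology sphere bounds a
  topological rational homology ball, but is not smoothly rational
  homology cobordant to any manifold that is both a $\Z_2$- and a
  $\Z_q$-homology sphere.
\end{theorem}

\begin{proof}
  Take $Y=S^3_q(J)\mathbin\#-S^3_q(O)$ with $J=\Wh(T_{2,3})$.  Surgery
  along a topological concordance from $J$ to $O$ gives a homology
  cobordism from $S^3_q(J)$ to $S^3_q(O)$, so $Y$ bounds a topological
  rational homology ball.  Since $J$ has genus one and $\tau(J)=1$,
  Proposition~\ref{proposition:d} shows that $Y\mathbin\#-Y'$ bounds no
  smooth rational homology ball when $|H_1(Y')|$ is prime to~$2q$.
\end{proof}

\end{document}
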